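\documentclass[12pt,a4paper]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bfc}{\bm c}
\newcommand{\bfn}{\bm n}
\newcommand{\bfm}{\bm m}
\newcommand{\bfu}{\bm u}
\newcommand{\bfw}{\bm w}
\newcommand{\bfx}{\bm x}
\newcommand{\bfy}{\bm y}
\newcommand{\bfC}{\bm C}
\newcommand{\bfE}{\bm E}
\newcommand{\bfR}{\bm R}
\newcommand{\al}{{\bm\alpha}}
\newcommand{\be}{{\bm\beta}}
\newcommand{\calN}{\mathcal N}
\newcommand{\calE}{\mathcal E}
\newcommand{\PM}{\mathscr P}
\newcommand{\LB}{\lambda_{\mathrm B}}
\newcommand{\FW}{\mathrm{fw}}
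\newcommand{\BW}{\mathrm{bw}}
\newcommand{\Lio}{\mathrm{Lio}}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathrm C_{\mathrm c}}
\newcommand{\weaks}{\overset{*}{\rightharpoonup}}

\begin{document}

\title{A short proof of the large-volume limit for the\\
chemical master equation with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the chemical master equation for a mass-action system with
detailed balance. Maas and Mielke proved by evolutionary
$\Gamma$-convergence that, for large volumes and well-prepared data, its
solutions and their entropies converge to those of the Liouville
equation. We give an elementary proof of their theorem that uses neither
dissipation potentials nor a compactness argument. The entropy is
written as an integral over levels of the mass exceeding a multiple of
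the equilibrium. This excess mass decreases in time at every level, so
that the entropies converge by Fatou's lemma.
\end{abstract}

\section{Introduction}\label{s:Intro}

Let $I$ species $X_1,\dots,X_I$ in a well-mixed container of volume $V$
take part in $R$ reversible reactions
\[
 \alpha^r_1X_1+\dots+\alpha^r_IX_I\ \rightleftharpoons\
 \beta^r_1X_1+\dots+\beta^r_IX_I,\qquad r=1,\dots,R,
\]
with $\al^r,\be^r\in\N_0^I$ and rate constants $k^r_\FW,k^r_\BW>0$. On
the macroscopic level, the concentrations $\bfc\in\bfC:={[0,\infty[}^I$
obey the \emph{\bfseries reaction-rate equation}
\begin{equation}\label{eq:RRE}\tag{RRE}
 \dot\bfc=-\bfR(\bfc),\qquad
 \bfR(\bfc):=\sum_{r=1}^R\big(k^r_\FW\bfc^{\al^r}-k^r_\BW\bfc^{\be^r}\big)
 (\al^r-\be^r),
\end{equation}
where $\bfc^\al=\prod_ic_i^{\alpha_i}$. A random initial state with law
$\varrho^0$ leads to the \emph{\bfseries Liouville equation}
\begin{equation}\label{eq:Lio}\tag{Lio}
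 \partial_t\varrho=\operatorname{div}(\varrho\bfR),\qquad
 \varrho(0)=\varrho^0\in\PM(\bfC).
\end{equation}
On the microscopic level, the state is a vector $\bfn\in\calN:=\N_0^I$ of
particle numbers. Its law $\bfu\in\PM(\calN)$ solves the
\emph{\bfseries chemical master equation}
\begin{equation}\label{eq:CME}\tag{CME}
 \dot u_{\bfn}=\sum_{\bfm\in\calN}
 \big(q^V_{\bfm\bfn}u_{\bfm}-q^V_{\bfn\bfm}u_{\bfn}\big),
\end{equation}
with the mass-action jump rates $q^V_{\bfn\bfm}$ recalled in
Section~\ref{su:Rates}.

Our standing assumption is \emph{detailed balance}: for some
$\bfc_*=(c_i^*)\in{]0,\infty[}^I$ we have
\begin{equation}\label{eq:DB}
 \kappa^r_*:=k^r_\FW\bfc_*^{\al^r}=k^r_\BW\bfc_*^{\be^r}
 \quad\text{for }r=1,\dots,R.
\end{equation}
With $\LB(z)=z\log z-z+1$, the entropies of the three models are
\[
 E(\bfc)=\sum_{i=1}^Ic_i^*\LB\Big(\frac{c_i}{c_i^*}\Big),\qquad
 \bfE(\varrho)=\int_{\bfC}E\dd\varrho,\qquad
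 \calE_V(\bfu)=\frac1V\sum_{\bfn\in\calN}w^V_{\bfn}
 \LB\Big(\frac{u_{\bfn}}{w^V_{\bfn}}\Big),
\]
where $w^V_{\bfn}=\prod_i\ee^{-Vc_i^*}(Vc_i^*)^{n_i}/n_i!$ is the Poisson
equilibrium. To compare the levels, let $\iota_V(\bfu)\in\PM(\bfC)$ be
the measure that spreads each mass $u_{\bfn}$ evenly over the cube
$\frac1V\bfn+{[0,\frac1V[}^I$.

\subsection*{The large-volume limit}

The law of large numbers that links \eqref{eq:CME} to \eqref{eq:RRE} is
due to Kurtz \cite{Kur70,Kur72}. Maas and Mielke
\cite[Thm.\,4.7]{MaM20} showed that the entropies pass to the limit as
well: if the convergences
\begin{equation}\label{eq:I.conv}
 \iota_V(\bfu^V(t))\weaks\varrho(t)\quad\text{and}\quad
 \calE_V(\bfu^V(t))\to\bfE(\varrho(t))<\infty\qquad\text{as }V\to\infty
\end{equation}
hold at $t=0$, then they hold for all $t>0$. Here $\varrho$ is the unique
solution of \eqref{eq:Lio}, and it satisfies an energy identity. We
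reprove this result as Theorem~\ref{th:main}.

The proof in \cite{MaM20} is variational, in the line of
\cite{SaS04,LMPR17}. It rests on the energy-dissipation principle for
\eqref{eq:CME}, the $\Gamma$-convergence and equi-coercivity of
$\calE_V$, two semicontinuity estimates for the dual dissipation
potentials, and compactness in a weighted Wasserstein distance. Gradient
structures were later used for population dynamics in
\cite{HoT22,HHT24}. For the macroscopic limit of the free-energy balance
from a thermodynamic viewpoint we refer to \cite{GeQ16,GaL21}.

\subsection*{Convergence via the excess mass}

The second convergence in \eqref{eq:I.conv} does not follow from the
first, since a vanishing amount of mass far from equilibrium may carry a
fixed amount of entropy. To rule out that the dynamics creates such mass,
we study the \emph{excess mass} at level $M\geq0$,
\begin{equation}\label{eq:Theta}
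 \Theta_V(\bfu,M):=\sum_{\bfn\in\calN}
 \big(u_{\bfn}-\ee^{VM}w^V_{\bfn}\big)_+ .
\end{equation}
It has three elementary properties:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
Lemma~\ref{le:layer}: &
 $\int_0^\infty\Theta_V(\bfu,M)\dd M$ equals $\calE_V(\bfu)$ up to $1/V$;\\
Proposition~\ref{pr:decay}: &
 $\Theta_V(\bfu(t),M)$ is non-increasing along \eqref{eq:CME};\\
Lemma~\ref{le:limit}: &
 $\iota_V(\bfu^V)\weaks\varrho$ implies
 $\Theta_V(\bfu^V,M)\to\varrho(\{E>M\})$ for a.a.\ $M$.
\end{tabular}
\end{center}
Thus the initial excess mass dominates the excess mass at all later
times, and the entropy limit reduces to a limit of integrals in the
single variable $M$. The convergence of the measures is proved
separately, with test functions carried by the flow. As these have
compact support, no moment bounds are required.

The individual tools are known. In information theory
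\eqref{eq:Theta} is called the hockey-stick divergence, and integral
representations of the relative entropy through it can be found in
\cite{SaV16}. Its decay is an instance of the H-theorem for convex
entropies \cite{Mor63}. The summability condition that we use to justify
this decay is the non-explosion criterion of \cite{ACKK18}.
Lemma~\ref{le:limit} is in the spirit of information-spectrum methods
\cite{Han03} and uses the asymptotics of $\bfw^V$ studied in
\cite{ACGW15}. The twofold use of Fatou's lemma is Pratt's argument
\cite{Pra60}. Finally, duality with transported test functions is
standard for continuity equations \cite[Sec.\,8.1]{AGS08} and for
mean-field limits \cite{MMW15}. Our contribution is to combine these
tools into a direct proof of \eqref{eq:I.conv}.

The proof of Theorem~\ref{th:main} relies only on basic measure theory
and on the smooth dependence of ODE solutions on their data. It does not
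yield the semicontinuity estimates of \cite[Secs.\,4.4--4.5]{MaM20},
which are not part of the theorem but are of independent interest.

\bigskip\noindent{\itshape\bfseries Notational conventions.}
We write $\PM(\cdot)$ for the set of probability measures, $\Phi^\#$ for
the push-forward under $\Phi$, and $\weaks$ for weak* convergence to a
probability measure, which may be tested with $\Cc$ or with
$\mathrm C_{\mathrm b}$. We set
$\mu_V(\bfu):=\sum_{\bfn}u_{\bfn}\delta_{\bfn/V}$. Passing from
$\mu_V(\bfu)$ to $\iota_V(\bfu)$ moves mass by at most $\sqrt I/V$, so
\begin{equation}\label{eq:embed}
 \iota_V(\bfu^V)\weaks\varrho\quad\Longleftrightarrow\quad
 \mu_V(\bfu^V)\weaks\varrho .
\end{equation}

\section{The reaction-rate equation}\label{s:RRE}

\subsection{Global solutions and entropy balance}

Let $a_r=\bfc^{\al^r}/\bfc_*^{\al^r}$ and $b_r=\bfc^{\be^r}/\bfc_*^{\be^r}$.
By \eqref{eq:DB} we have $\bfR=\sum_r\kappa^r_*(a_r-b_r)(\al^r-\be^r)$.
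The entropy dissipation is
\begin{equation}\label{eq:D}
 D(\bfc):=\sum_{r=1}^R\kappa^r_*(a_r-b_r)(\log a_r-\log b_r)\in[0,\infty],
\end{equation}
where a summand is $0$ if $a_r=b_r=0$, and $\infty$ if exactly one of
$a_r,b_r$ vanishes. As $E$ is not differentiable on $\partial\bfC$, we
include a proof of the classical entropy balance that covers boundary
data.

\begin{lemma}[Entropy balance for RRE]\label{le:RRE}
Every initial value in $\bfC$ gives rise to a global solution
$\bfc:{[0,\infty[}\to\bfC$ of \eqref{eq:RRE}, and
\begin{equation}\label{eq:RRE.bal}
 E(\bfc(t))+\int_s^tD(\bfc(\tau))\dd\tau=E(\bfc(s))
 \quad\text{for }0\leq s<t.
\end{equation}
\end{lemma}

\begin{proof}
Separating gain and loss gives $-R_i(\bfc)=P_i(\bfc)-c_iL_i(\bfc)$ with a
polynomial $L_i$ and
\[
 P_i(\bfc)=\sum_{r=1}^R\big(k^r_\FW\bfc^{\al^r}\beta^r_i
 +k^r_\BW\bfc^{\be^r}\alpha^r_i\big).
\]
Let $\bfc:{[0,t_*[}\to\R^I$ be the maximal solution of
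$\dot c_i=|P_i(\bfc)|-c_iL_i(\bfc)$. Then
$c_i(t)\exp\big(\int_0^tL_i(\bfc)\dd\tau\big)$ is non-decreasing. Hence
$\bfc$ stays in $\bfC$ and solves \eqref{eq:RRE}, and the set
$J(t)=\{i\mid c_i(t)>0\}$ can only grow. Up to finitely many points,
$[0,t_*[$ is therefore a finite union of open intervals on which $J$ is
constant.

On such an interval we have $P_i(\bfc)=\dot c_i=0$ for $i\notin J$. So
$a_r>0$ forces $\beta^r_i=0$ for all $i\notin J$, which means $b_r>0$, and
vice versa. Consequently, each reaction either has $a_r=b_r=0$ and
contributes neither to $\bfR$ nor to $D$, or involves species from $J$
only. Differentiating $E$ in the variables $c_i$ with $i\in J$, we find
\[
 \frac{\mathrm d}{\mathrm dt}E(\bfc)
 =-\sum_{r:\,a_r>0}\kappa^r_*(a_r-b_r)
 \sum_{i\in J}(\alpha^r_i-\beta^r_i)\log\frac{c_i}{c_i^*}=-D(\bfc).
\]
Since $E$ is continuous and $D\geq0$, this gives \eqref{eq:RRE.bal} on
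$[0,t_*[$. The sublevels of $E$ are compact, whence $t_*=\infty$.
\end{proof}

\subsection{Test functions carried by the flow}

Denote by $\Phi_t(\bfx)$ the local flow of the polynomial vector field
$-\bfR$ on all of $\R^I$. It is smooth on an open subset of
$\R\times\R^I$, which contains ${[0,\infty[}\times\bfC$ by
Lemma~\ref{le:RRE}. For $T>0$ the set
\[
 U_T:=\{\bfy\in\R^I\mid\Phi_{-T}(\bfy)\text{ is defined}\}
\]
is thus open and contains $\Phi_T(\bfC)$.

\begin{lemma}[Transported test functions]\label{le:test}
For $\psi\in\Cc^\infty(U_T)$ set
$\varphi_\psi(t,\bfx)=\psi(\Phi_{T-t}(\bfx))$ where $\Phi_{T-t}(\bfx)$ is
defined, and $\varphi_\psi(t,\bfx)=0$ elsewhere. Then
$\varphi_\psi\in\Cc^\infty([0,T]\times\R^I)$ and
$\partial_t\varphi_\psi=\bfR\cdot\nabla\varphi_\psi$.
\end{lemma}

\begin{proof}
The first formula applies on a relatively open set
$O\subset[0,T]\times\R^I$, on which $\varphi_\psi$ is smooth and constant
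along trajectories. Moreover, $\varphi_\psi$ vanishes outside
$\{(t,\Phi_{t-T}(\bfy))\mid t\in[0,T],\ \bfy\in\operatorname{supp}\psi\}$,
which is a compact subset of $O$.
\end{proof}

\section{The chemical master equation}\label{s:CME}

\subsection{Jump rates and equilibrium}\label{su:Rates}

The $r$th forward reaction takes $\bfn$ to $\bfn-\al^r+\be^r$ at the rate
\begin{equation}\label{eq:rate}
 k^r_\FW\,V\prod_{i=1}^I\prod_{j=0}^{\alpha^r_i-1}\frac{n_i-j}{V},
\end{equation}
which vanishes unless $\bfn\geq\al^r$. For the backward reaction one
exchanges $\al^r$ with $\be^r$ and uses $k^r_\BW$. The number
$q^V_{\bfn\bfm}$ is the total rate of all reactions taking $\bfn$ to
$\bfm$, so the sum in \eqref{eq:CME} is finite. By a \emph{solution} of
\eqref{eq:CME} we mean any curve $\bfu:{[0,\infty[}\to\PM(\calN)$ whose
components are $\mathrm C^1$ and satisfy the equation. This includes the
mild solutions considered in \cite{MaM20}.

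Consider the equilibrium fluxes
$\nu_{\bfn\bfm}:=w^V_{\bfn}q^V_{\bfn\bfm}$. For $\bfn\in\calN$, the $r$th
forward reaction contributes to the flux from $\bfn+\al^r$ to
$\bfn+\be^r$ the amount
\[
 w^V_{\bfn+\al^r}\,k^r_\FW V\prod_{i=1}^I
 \frac{(n_i+\alpha^r_i)!}{V^{\alpha^r_i}\,n_i!}
 =Vk^r_\FW\bfc_*^{\al^r}w^V_{\bfn}=V\kappa^r_*w^V_{\bfn}.
\]
By \eqref{eq:DB}, the backward reaction contributes the same amount in
the opposite direction. Hence
\begin{equation}\label{eq:nu}
 \nu_{\bfn\bfm}=\nu_{\bfm\bfn}\quad\text{and}\quad
 \sum_{\bfn,\bfm}\nu_{\bfn\bfm}=2V\sum_{r=1}^R\kappa^r_*<\infty .
\end{equation}

\subsection{Entropy and excess mass}

\begin{lemma}[Layer-cake formula]\label{le:layer}
For all $\bfu\in\PM(\calN)$ we have
\[
 \int_0^\infty\Theta_V(\bfu,M)\dd M\ \leq\ \calE_V(\bfu)\ \leq\
 \int_0^\infty\Theta_V(\bfu,M)\dd M+\frac1V .
\]
\end{lemma}

\begin{proof}
For $z\geq1$ the integral $\int_0^\infty(z-\ee^{VM})_+\dd M$ equals
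$\frac1V\LB(z)$. For $z\in[0,1]$ it vanishes, while $0\leq\LB(z)\leq1$.
Now take $z=u_{\bfn}/w^V_{\bfn}$, multiply by $w^V_{\bfn}$, and sum over
$\bfn$.
\end{proof}

\begin{proposition}[Decay of the excess mass]\label{pr:decay}
For every solution $\bfu$ of \eqref{eq:CME} and every $M\geq0$, the
function $t\mapsto\Theta_V(\bfu(t),M)$ is non-increasing.
\end{proposition}

\begin{proof}
Put $K=\ee^{VM}$, $f_{\bfn}=u_{\bfn}/w^V_{\bfn}$, and
$g_{\bfn}=\min\{f_{\bfn},K\}$, so that
$\Theta_V(\bfu,M)=1-\sum_{\bfn}w^V_{\bfn}g_{\bfn}$. By the symmetry of
$\nu$, the CME reads
$w^V_{\bfn}\dot f_{\bfn}=\sum_{\bfm}\nu_{\bfn\bfm}(f_{\bfm}-f_{\bfn})$.
The function $g_{\bfn}$ is locally Lipschitz, and at each $t>0$ where it
is differentiable we have
\[
 w^V_{\bfn}\dot g_{\bfn}\geq\sum_{\bfm}\nu_{\bfn\bfm}(g_{\bfm}-g_{\bfn}).
\]
Indeed, if $g_{\bfn}(t)<K$, then $g_{\bfn}=f_{\bfn}$ near $t$, and
$g_{\bfm}\leq f_{\bfm}$. If $g_{\bfn}(t)=K$, then $g_{\bfn}$ is maximal at
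$t$, so the left-hand side is zero and the right-hand side is
non-positive. Integrating over $[s,t]$ and summing over $\bfn$ yields
\[
 \Theta_V(\bfu(s),M)-\Theta_V(\bfu(t),M)\geq
 \int_s^t\sum_{\bfn,\bfm}\nu_{\bfn\bfm}(g_{\bfm}-g_{\bfn})\dd\tau=0 .
\]
Here $0\leq g_{\bfn}\leq K$ and \eqref{eq:nu} give absolute convergence,
and the double sum vanishes by symmetry.
\end{proof}

\section{From the master equation to the Liouville equation}
\label{s:Limit}

\subsection{The Liouville equation}

A Borel curve $\varrho:{[0,\infty[}\to\PM(\bfC)$ is a \emph{solution} of
\eqref{eq:Lio} if
\begin{equation}\label{eq:weak}
 \int_{\bfC}\varphi(0,\cdot)\dd\varrho^0+\int_0^T\!\!\int_{\bfC}
 \big(\partial_t\varphi-\bfR\cdot\nabla\varphi\big)\dd\varrho(t)\dd t=0
\end{equation}
for all $T>0$ and all $\varphi\in\Cc^1([0,T]\times\bfC)$ with
$\varphi(T,\cdot)=0$.

To match the formulation in \cite{MaM20}, recall the Onsager matrix and
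the dual dissipation potential used there:
\[
 \mathbb K=\sum_{r=1}^R\kappa^r_*\frac{a_r-b_r}{\log a_r-\log b_r}\,
 (\al^r{-}\be^r)\otimes(\al^r{-}\be^r),\qquad
 \Psi^*_\Lio(\varrho,\xi)=\frac12\int_{\bfC}
 \nabla\xi\cdot\mathbb K\nabla\xi\dd\varrho .
\]
In the interior of $\bfC$ one has $\mathbb K\nabla E=\bfR$ and
$\nabla E\cdot\mathbb K\nabla E=D$, and on $\partial\bfC$ these identities
serve as definitions. Since $\mathrm D\bfE(\varrho)=E$, we have
\begin{equation}\label{eq:slope}
 2\Psi^*_\Lio\big(\varrho,-\mathrm D\bfE(\varrho)\big)
 =\int_{\bfC}D\dd\varrho .
\end{equation}

\begin{proposition}[Well-posedness of the Liouville equation]
\label{pr:Lio}
The curve $\varrho(t)=\Phi_t^\#\varrho^0$ is a weak* continuous solution
of \eqref{eq:Lio}. Every other solution agrees with it for a.a.\ $t$, and
hence for all $t$ if it is weak* continuous.
\end{proposition}

\begin{proof}
Continuity follows by dominated convergence, and \eqref{eq:weak} by
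integrating $\frac{\mathrm d}{\mathrm dt}\varphi(t,\Phi_t(\bfc))$ with
respect to $\mathrm dt\dd\varrho^0$.

Let $\sigma$ be any solution. We test with $\zeta(t)\varphi_\psi(t,\bfc)$,
where $\psi\in\Cc^\infty(U_T)$ and $\zeta\in\mathrm C^1([0,T])$ with
$\zeta(T)=0$. As $\zeta$ is arbitrary, Lemma~\ref{le:test} gives
\[
 \int_{\bfC}\psi\circ\Phi_{T-t}\dd\sigma(t)
 =\int_{\bfC}\psi\circ\Phi_T\dd\varrho^0=\int_{\bfC}\psi\dd\varrho(T)
 \quad\text{for a.a.\ }t\in[0,T].
\]
Let $\psi$ run through a countable, uniformly dense subset of
$\Cc^\infty(U_T)$. Because $\varrho(T)(U_T)=1$, we obtain
$\Phi_{T-t}^\#\sigma(t)=\varrho(T)=\Phi_{T-t}^\#\varrho(t)$ for a.a.\ $t$.
The map $\Phi_{T-t}$ is a homeomorphism onto its image, so
$\sigma(t)=\varrho(t)$.
\end{proof}

\subsection{The limit of the excess mass}

Comparing $\log n!$ with $\int_1^n\log x\dd x$ gives
$0\leq\log n!-n\log n+n\leq1+\log(1{+}n)$ for $n\in\N_0$. Inserting this
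into the definition of $\bfw^V$, we obtain
\begin{equation}\label{eq:Stirling}
 \ee^{-VE(\bfn/V)}\prod_{i=1}^I\frac1{\ee\,(1+n_i)}
 \ \leq\ w^V_{\bfn}\ \leq\ \ee^{-VE(\bfn/V)} .
\end{equation}

\begin{lemma}[Limit of the excess mass]\label{le:limit}
If $\iota_V(\bfu^V)\weaks\varrho$ in $\PM(\bfC)$, then
$\Theta_V(\bfu^V,M)\to\varrho(\{E>M\})$ for all but countably many
$M\geq0$.
\end{lemma}

\begin{proof}
Let $\eps>0$. The set $A_\eps=\{M+\eps<E<1/\eps\}$ is bounded and open in
$\bfC$. It contains $O(V^I)$ points $\bfn/V$, each of which satisfies
$\ee^{VM}w^V_{\bfn}\leq\ee^{-\eps V}$ by \eqref{eq:Stirling}. On the
bounded set $\{E<M-\eps\}$, on the other hand, \eqref{eq:Stirling} gives
$\ee^{VM}w^V_{\bfn}\geq\ee^{\eps V-O(\log V)}\geq1\geq u^V_{\bfn}$ for
large $V$. Therefore
\[
 \mu_V(\bfu^V)(A_\eps)-O(V^I\ee^{-\eps V})\ \leq\ \Theta_V(\bfu^V,M)
 \ \leq\ \mu_V(\bfu^V)(\{E\geq M-\eps\}).
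\]
We use \eqref{eq:embed} and the portmanteau theorem, and then let
$\eps\searrow0$, to arrive at
\[
 \varrho(\{E>M\})\leq\liminf_{V\to\infty}\Theta_V(\bfu^V,M)
 \leq\limsup_{V\to\infty}\Theta_V(\bfu^V,M)\leq\varrho(\{E\geq M\}).
\]
The outer terms differ for at most countably many $M$.
\end{proof}

\subsection{Convergence of solutions and entropies}

We can now prove the theorem of Maas and Mielke. Only its last part needs
an assumption on the initial entropies.

\begin{theorem}[Large-volume limit of CME]\label{th:main}
Assume \eqref{eq:DB}. For $V>1$ let $\bfu^V$ be a solution of
\eqref{eq:CME}, and suppose that $\iota_V(\bfu^V(0))\weaks\varrho^0$ in
$\PM(\bfC)$. Let $\varrho$ be the unique weak* continuous solution of
\eqref{eq:Lio}. Then the following holds.
\begin{itemize}
\item[(a)] For all $t>0$ we have $\iota_V(\bfu^V(t))\weaks\varrho(t)$.
\item[(b)] For all $0\leq s<t$ we have the energy identity
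\[
 \bfE(\varrho(t))+2\int_s^t\Psi^*_\Lio
 \big(\varrho(\tau),-\mathrm D\bfE(\varrho(\tau))\big)\dd\tau
 =\bfE(\varrho(s)).
\]
\item[(c)] If $\calE_V(\bfu^V(0))\to\bfE(\varrho^0)<\infty$, then
$\calE_V(\bfu^V(t))\to\bfE(\varrho(t))$ for all $t>0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:Lio} we have $\varrho(t)=\Phi_t^\#\varrho^0$. We
abbreviate $\mu_V(t)=\mu_V(\bfu^V(t))$.

\medskip\noindent\textbf{Step 1: Convergence of the measures.}
Fix $T>0$ and $\psi\in\Cc^\infty(U_T)$, and let $\varphi=\varphi_\psi$.
Since $\varphi$ has compact support, all sums in the following identity
are finite:
\[
 \frac{\mathrm d}{\mathrm dt}\int\varphi(t,\cdot)\dd\mu_V(t)
 =\sum_{\bfn}u^V_{\bfn}(t)\Big[\partial_t\varphi\big(t,\tfrac{\bfn}V\big)
 +\sum_{\bfm}q^V_{\bfn\bfm}\Big(\varphi\big(t,\tfrac{\bfm}V\big)
 -\varphi\big(t,\tfrac{\bfn}V\big)\Big)\Big].
\]
The square bracket vanishes unless $\bfc=\bfn/V$ lies in a bounded set
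that is independent of $V$ and $t$. Uniformly on this set, the rate
\eqref{eq:rate} equals $Vk^r_\FW\bfc^{\al^r}+O(1)$, and the corresponding
jump changes $\varphi$ by
$\frac1V(\be^r-\al^r)\cdot\nabla\varphi(t,\bfc)+O(V^{-2})$. The backward
reactions are expanded in the same way. The bracket thus equals
$\partial_t\varphi-\bfR\cdot\nabla\varphi+O(1/V)$, which is $O(1/V)$ by
Lemma~\ref{le:test}. Using $\sum_{\bfn}u^V_{\bfn}=1$ and
\eqref{eq:embed}, we conclude that
\[
 \int\psi\dd\mu_V(T)=\int\varphi(0,\cdot)\dd\mu_V(0)+O(1/V)
 \ \longrightarrow\ \int\psi\circ\Phi_T\dd\varrho^0
 =\int\psi\dd\varrho(T).
\]
Now let $A\subset\R^I$ be open. Approximating the indicator function of
$A\cap U_T$ from below by such $\psi$ gives
$\liminf_{V\to\infty}\mu_V(T)(A)\geq\varrho(T)(A\cap U_T)=\varrho(T)(A)$.
The portmanteau theorem and \eqref{eq:embed} yield (a).

\medskip\noindent\textbf{Step 2: Energy identity.}
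We integrate \eqref{eq:RRE.bal} over the initial value with respect to
$\varrho^0$. All terms are non-negative, so Tonelli's theorem and
\eqref{eq:slope} give (b).

\medskip\noindent\textbf{Step 3: Convergence of the entropies.}
Fix $t>0$. For $\tau\in\{0,t\}$ put
\[
 \theta^\tau_V(M)=\Theta_V(\bfu^V(\tau),M)\quad\text{and}\quad
 \theta^\tau(M)=\varrho(\tau)(\{E>M\}).
\]
Part (a) and Lemma~\ref{le:limit} give $\theta^\tau_V\to\theta^\tau$
almost everywhere, and Proposition~\ref{pr:decay} gives
$0\leq\theta^t_V\leq\theta^0_V$. By Lemma~\ref{le:layer} and $E\geq0$ we
have
\[
 \int_0^\infty\theta^\tau_V\dd M=\calE_V(\bfu^V(\tau))+O(1/V)
 \quad\text{and}\quad
 \int_0^\infty\theta^\tau\dd M=\bfE(\varrho(\tau)).
\]
For large $V$ these quantities are finite, by assumption for $\tau=0$ and
by domination for $\tau=t$. Fatou's lemma, applied to $\theta^t_V$ and to
$\theta^0_V-\theta^t_V$ along any sequence $V\to\infty$, shows that
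\begin{align*}
 \liminf_{V\to\infty}\calE_V(\bfu^V(t))&\geq\bfE(\varrho(t)),\\
 \liminf_{V\to\infty}\big(\calE_V(\bfu^V(0))-\calE_V(\bfu^V(t))\big)
 &\geq\bfE(\varrho^0)-\bfE(\varrho(t)).
\end{align*}
As $\calE_V(\bfu^V(0))\to\bfE(\varrho^0)$, the second line means
$\limsup_{V\to\infty}\calE_V(\bfu^V(t))\leq\bfE(\varrho(t))$. This proves
(c).
\end{proof}

\subsection{Discussion of the assumptions}

The condition $\bfE(\varrho^0)<\infty$ is left implicit in
\cite[Thm.\,4.7]{MaM20}, where it enters the a priori bounds in the first
step of the proof. Parts (a) and (b) above hold without it, but (c) does
not.

\begin{example}[Infinite initial entropy]
Take $I=2$ and the single reaction pair $2X_1\rightleftharpoons\emptyset$
with unit rates, and let $\bfc_*=(1,1)$. Then $\dot c_1=2(1-c_1^2)$ and
$\dot c_2=0$, so every solution obeys $c_1(t)\leq\coth(2t)$. For
$\varrho^0=\sigma\otimes\delta_1$ with $\int\LB\dd\sigma=\infty$ we thus
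have $\bfE(\varrho^0)=\infty$, but $\bfE(\varrho(t))<\infty$ for $t>0$.

Under $\bfu^V(0)$ let $n_1$ and $n_2$ be independent, where
$n_1=\lfloor Vc\rfloor$ with $c$ distributed according to $\sigma$, and
where $n_2=\lceil V^3\rceil$ with probability $1/V$ and
$n_2=\lfloor V\rfloor$ otherwise. Then
$\iota_V(\bfu^V(0))\weaks\varrho^0$. Particles are created at a constant
rate, so the Markov chain does not explode and its law $\bfu^V$ solves
\eqref{eq:CME}. The set $\{n_2=\lceil V^3\rceil\}$ has mass $1/V$ at all
times, while its $\bfw^V$-mass is at most $\ee^{-V\LB(V^2)}$ by
\eqref{eq:Stirling} for one species. Hence
$\Theta_V(\bfu^V(t),M)\geq\frac1V-\ee^{-V}\geq\frac1{2V}$ for
$0\leq M\leq\LB(V^2)-1$. By Lemma~\ref{le:layer} we obtain
$\calE_V(\bfu^V(t))\to\infty$ for all $t\geq0$. So the entropies converge
to $\bfE(\varrho(t))$ at $t=0$ and at no later time.
\end{example}

\begin{remark}[Complex balance]
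Parts (a) and (c) remain true for mass-action networks, reversible or
not, that have a positive complex-balanced equilibrium $\bfc_*$. Two
known facts then replace \eqref{eq:DB}. First, $E$ is non-increasing
along positive solutions of the RRE \cite{HoJ72}, and by continuous
dependence along all solutions in $\bfC$. The flow is therefore global.
Second, $\bfw^V$ is a stationary solution of the CME \cite{ACK10}, i.e.,
$\sum_{\bfm}\nu_{\bfn\bfm}=\sum_{\bfm}\nu_{\bfm\bfn}$. The CME then reads
$w^V_{\bfn}\dot f_{\bfn}=\sum_{\bfm}\nu_{\bfm\bfn}(f_{\bfm}-f_{\bfn})$, and
$\sum_{\bfn,\bfm}\nu_{\bfn\bfm}<\infty$ because the rates are polynomial.
The proof of Proposition~\ref{pr:decay} applies with $\nu_{\bfm\bfn}$ in
place of $\nu_{\bfn\bfm}$, the double sum now vanishing by stationarity.
Detailed balance enters nowhere else in the proofs of (a) and (c).
\end{remark}

\end{document}
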